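\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\dn}{\,d\nu}

\title{Localized scalar curvature rigidity and a splitting gap for Ricci shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Ou and Wu proved that a complete noncompact gradient shrinking Ricci soliton with $R\ge(n-1)/2$ is a finite quotient of an Einstein cylinder. We show that the inequality is needed only at one minimum point of the potential, on one level set, or near infinity on one end. We also go below the threshold. A shrinker with more than one end and $R\ge(n-1)/2-1/50$ is the product of a compact shrinker and a line. For any number of ends, the universal cover is such a product if $R\ge(n-1)/2-\varepsilon$ at a minimum point of the potential, where $\varepsilon$ depends on the dimension and a local curvature bound. In the K\"ahler case we obtain rigidity at the sharp threshold $(n-2)/2$.
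\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
A noncompact gradient shrinking Ricci soliton cannot have large scalar curvature everywhere, and the extremal examples are cylinders. This raises two questions. Where must the scalar curvature be large in order to force a cylinder? And does any rigidity survive below the cylindrical value? This paper addresses both.

By a \emph{shrinker} we mean a connected complete Riemannian manifold $(M^n,g)$, $n\ge2$, with a smooth function $f$ such that
\begin{equation}\label{eq:soliton}
\Ric+\nabla^2f=\frac12g,\qquad R+|\nabla f|^2=f,
\end{equation}
where $R$ is the scalar curvature. The potential $f$ is proper, and $p$ always denotes one of its minimum points. Thus $R(p)=\min_Mf$. An \emph{Einstein cylinder} is a product $N^{n-1}\times\mathbb R$ with $N$ compact and $\Ric_{g_N}=\frac12g_N$.

Fern\'andez-L\'opez and Garc\'ia-R\'io \cite{FLGR} showed that a noncompact shrinker with $R\equiv(n-1)/2$ is a finite quotient of an Einstein cylinder. Ou and Wu \cite[Theorem 1.1]{OW} recently reached the same conclusion from the inequality $R\ge(n-1)/2$ on all of $M$; their introduction surveys the earlier work. Our first theorem requires the inequality only on a compact set, which may consist of a single point.

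\begin{theorem}\label{thm:local}
Let $(M^n,g,f)$ be a noncompact shrinker, let $t\ge\min_Mf$, and let $E$ be an unbounded component of $\{f>t\}$. If
\[
R\ge\frac{n-1}{2}\qquad\text{on }\partial E,
\]
then $R\equiv(n-1)/2$ on $M$, and $M$ is a finite quotient of an Einstein cylinder.

If $g$ is K\"ahler, of real dimension $n$, and $R\ge(n-2)/2$ on $\partial E$, then $R\equiv(n-2)/2$, and the universal cover of $M$ is $N^{n-2}\times\mathbb R^2$ with $N$ compact and Einstein.
\end{theorem}

\begin{corollary}\label{cor:local}
A noncompact shrinker is a finite quotient of an Einstein cylinder if $R\ge(n-1)/2$ holds on any one of the following sets:
\begin{enumerate}
\item one minimum point of $f$;
\item one nonempty level set of $f$;
\item one unbounded component of the complement of a compact set.
\end{enumerate}
In particular, a shrinker with $R(p)>(n-1)/2$ is compact.
\end{corollary}

Below the threshold, we must allow the product of a line with a compact shrinker that need not be Einstein. Our second theorem says that, within a fixed distance of the threshold, these products are the only shrinkers with several ends.

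\begin{theorem}\label{thm:gap}
Let $(M^n,g,f)$ be a shrinker with more than one end. If
\[
R\ge\frac{n-1}{2}-\frac1{50}\qquad\text{on }M,
\]
then $M$ is isometric to $N^{n-1}\times\mathbb R$, where $N$ is a compact shrinker.
\end{theorem}

The gap does not depend on $n$, and no upper curvature bound or entropy bound is assumed. Other restrictions on the ends of a shrinker are due to Munteanu and Wang \cite{MWends}, under $R\le n/3$, to He \cite{He}, under a bound on the Einstein tensor, and to Ou and Wu \cite{OW}, under bounds on the Ricci tensor. The following consequence strengthens the lower-bound half of \cite[Corollary 1.2]{OW}.

\begin{corollary}\label{cor:homology}
Let $M$ be a noncompact shrinker with $R\ge(n-1)/2-1/50$. Either $M$ or a double cover of $M$ is the product of a compact shrinker and a line, or else $M$ has one end and $H_{n-1}(M;\mathbb Z_2)=0$.
\end{corollary}

A local curvature bound removes the topological hypothesis. The scalar curvature condition is then again needed at only one point.

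\begin{theorem}\label{thm:bounded}
For every $n\ge2$ and $\Lambda>0$ there is $\varepsilon=\varepsilon(n,\Lambda)>0$ with the following property. If $(M^n,g,f)$ is a noncompact shrinker with
\[
|\Rm|\le\Lambda\quad\text{on }B(p,7n),\qquad R(p)\ge\frac{n-1}{2}-\varepsilon,
\]
then its universal cover is isometric to $N^{n-1}\times\mathbb R$, where $N$ is a compact shrinker.
\end{theorem}

The closest earlier results are the rigidity theorems for round cylinders of Li--Wang \cite{LWcyl} and Colding--Minicozzi \cite{CM}, and their extension by Fang and Li \cite{FL} to $N\times\mathbb R^d$, where $N$ is compact, Einstein, and rigid as a shrinker. Theorem~\ref{thm:bounded} concerns only $d=1$, and it yields a splitting rather than an isometry with a fixed model. On the other hand, it allows collapsing and assumes nothing about $N$.

The optimal statement would be that every noncompact shrinker with $\inf_MR>(n-2)/2$ is covered by the product of a compact shrinker and a line. We do not prove this. Theorem~\ref{thm:local} shows that there are no K\"ahler counterexamples, and Corollary~\ref{cor:stable} shows that, in this whole range, counterexamples cannot converge smoothly to a product. Subsection~\ref{subsec:sharp} describes what remains open.

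All the proofs use the fact that $f-n/2$ is an eigenfunction of the weighted Laplacian with eigenvalue $1$. For Theorem~\ref{thm:local} we adapt the gradient comparison method of Kr\"oger \cite{Kroger} and Bakry--Qian \cite{BQ} to this eigenfunction. For the gap theorems we use it as a weight in the Bakry--\'Emery semigroup argument. This gives a functional inequality that holds on every shrinker that does not split off a line (Proposition~\ref{prop:entropy}). We then construct test functions that violate it.

Section~\ref{sec:prelim} collects the known results that we need, and Section~\ref{sec:comparison} proves Theorem~\ref{thm:local}. The functional inequality is established in Section~\ref{sec:inequality}. Section~\ref{sec:ancient} attaches an ancient solution of the weighted heat equation to each end, and Section~\ref{sec:gap} uses two such solutions to prove Theorem~\ref{thm:gap}. Section~\ref{sec:bounded} proves Theorem~\ref{thm:bounded}.

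\section{Preliminaries}\label{sec:prelim}
We write
\[
\Delta_f=\Delta-\langle\nabla f,\nabla(\cdot)\rangle,\qquad u=f-\frac n2,\qquad w=|\nabla f|^2,\qquad d=d(p,\cdot).
\]
We say that $M$ \emph{splits} if $M=N\times\mathbb R$ isometrically and $f=f_N+s^2/4$. In that case $(N,g_N,f_N)$ satisfies \eqref{eq:soliton} in dimension $n-1$. The letter $C$ denotes constants that may depend on the shrinker.

\subsection{Basic identities}
The trace of \eqref{eq:soliton} and the Bochner formula give
\begin{equation}\label{eq:identities}
\Delta_fu=-u,\qquad\nabla w=2\nabla^2f(\nabla f),\qquad\Delta_fw=2|\nabla^2f|^2-w.
\end{equation}
By Chen's theorem \cite{Chen}, $R\ge0$. Hence $w\le f$, and $\sqrt f$ is $\frac12$-Lipschitz.

\subsection{The potential function and volume}
The first two estimates below are due to Cao and Zhou \cite{CZ}, with the constants of \cite[Lemma 2.1]{HM}. The third follows from the improved no-local-collapsing theorem of Li and Wang \cite{LW}.

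\begin{lemma}\label{lem:growth}
On every shrinker,
\begin{equation}\label{eq:potential}
\frac14(d-5n)_+^2\le f\le\frac14(d+\sqrt{2n})^2.
\end{equation}
Moreover, $\Vol B(p,r)\le Cr^n$ for $r\ge1$, and $\Vol B(x,1)\ge C^{-1}d(x)^{-n}$ when $d(x)>1$.
\end{lemma}

If $t$ is a regular value, then $\{f>t\}$ has finitely many components. It follows that each unbounded component of the complement of a compact set contains the closure of an unbounded component of $\{f>t\}$, for every large regular value $t$. We also recall that $\pi_1(M)$ is finite \cite{Wylie}.

\subsection{Analyticity and constant scalar curvature}
A solution of \eqref{eq:soliton}, complete or not, is real analytic in suitable coordinates; see \cite{Kotschwar} and \cite[Lemma 2.5]{OW}. So if $R$ is constant on a nonempty open subset of a connected solution, it is constant everywhere.

\begin{theorem}\label{thm:constant}
Let $M^n$ be a noncompact shrinker.
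\begin{enumerate}
\item \textup{(\cite[Theorem 10]{FLGR})} If $R\equiv(n-1)/2$, then $M$ is a finite quotient of an Einstein cylinder.
\item \textup{(\cite{Horacio,LOWZ})} If $g$ is K\"ahler and $R\equiv(n-2)/2$, then $M$ is a finite quotient of $N^{n-2}\times\mathbb R^2$ with $N$ compact and Einstein.
\end{enumerate}
\end{theorem}

\subsection{The weighted heat semigroup}
Let $\nu$ be the probability measure proportional to $e^{-f}dv_g$, and let $P_t=e^{t\Delta_f}$. By Lemma~\ref{lem:growth}, $e^{Cd}$ is $\nu$-integrable for every $C$. Let $\zeta_r=\zeta(f/r)$, where $\zeta$ is a fixed cutoff function. Then $|\nabla\zeta_r|$ and $|\Delta_f\zeta_r|$ are bounded uniformly for $r\ge1$. These cutoffs justify the integrations by parts below, in which all terms grow at most exponentially.

\begin{lemma}\label{lem:semigroup}
The operators $P_t$ are symmetric and Markov on $L^2(\nu)$, and $P_tu=e^{-t}u$. For $\phi\in W^{1,2}(\nu)$,
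\begin{equation}\label{eq:BE}
|\nabla P_t\phi|\le e^{-t/2}P_t|\nabla\phi|,\qquad P_t(\phi^2)-(P_t\phi)^2\le2P_t|\nabla\phi|^2.
\end{equation}
If $M$ does not split and $\int\phi\dn=0$, then $e^{t/2}\|P_t\phi\|_{L^2(\nu)}\to0$ as $t\to\infty$.
\end{lemma}

The inequalities \eqref{eq:BE} are standard consequences of $\Ric+\nabla^2f\ge\frac12g$; see \cite[Chapters 3 and 4]{BGL}. On functions of mean zero, the spectrum of $-\Delta_f$ lies in $[\frac12,\infty)$. By Cheng and Zhou \cite{ChZ}, $\frac12$ is an eigenvalue only if $M$ splits. The last assertion therefore follows from the spectral theorem.

A \emph{density} is a positive function $K$ with $\int K\dn=1$. Suppose that $\log K$ is $a$-Lipschitz. Then
\begin{equation}\label{eq:loglip}
|\nabla\log P_tK|\le ae^{-t/2},\qquad|\log K|\le ad+\log\int e^{ad}\dn.
\end{equation}
The first bound follows from \eqref{eq:BE}. The second follows by integrating $K(p)e^{-ad}\le K\le K(p)e^{ad}$ and applying Jensen's inequality.

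\section{Gradient comparison and localized rigidity}\label{sec:comparison}
In this section, either $k=1$, or $k=2$ and $g$ is K\"ahler. In the K\"ahler case $\nabla^2f$ commutes with the complex structure. So in both cases
\begin{equation}\label{eq:multiplicity}
|\nabla^2f|^2\ge k\,|\nabla^2f(Y)|^2\qquad\text{for every unit vector }Y.
\end{equation}

\begin{lemma}\label{lem:comparison}
Let $M$ be a shrinker, let $E\subset M$ be open and nonempty, and let $c>0$. Suppose that $u\ge-kc/2$ on $E$. If the inequality
\begin{equation}\label{eq:comparison}
w\le c\Bigl(u+\frac{kc}{2}\Bigr)
\end{equation}
holds on $\partial E$, which may be empty, then it holds on $E$.
\end{lemma}
\begin{proof}
For small $\eta>0$ put $\mu=kc/2+\eta$ and $X=u+\mu$, so that $X\ge\eta$ on $\overline E$. Since $w\le f$ and $f$ is proper, the function $(w-\eta^2X^2)/X$ attains its maximum $\gamma$ over $\overline E$ at some point $x$.

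Suppose that $\gamma\ge c+4\eta$. Then $w(x)>cX(x)>0$, so $x\in E$ and $\nabla f(x)\ne0$. Put $G(X)=\gamma X+\eta^2X^2$. The function $w-G(X)$ has an interior maximum, equal to zero, at $x$. Its gradient vanishes there, so $\nabla^2f(\nabla f)=\frac12G'\nabla f$. By \eqref{eq:identities} and \eqref{eq:multiplicity}, at $x$ we have
\[
0\ge\Delta_f\bigl(w-G(X)\bigr)\ge\frac k2(G')^2-G-GG''+(X-\mu)G'.
\]
Now $(G')^2=\gamma^2+4\eta^2G$ and $G''=2\eta^2$, so $\frac k2(G')^2-GG''\ge\frac k2\gamma^2$. Also
\[
(X-\mu)G'-G=\eta^2(X-\mu)^2-\mu\gamma-\eta^2\mu^2.
\]
Therefore
\[
0\ge\gamma\Bigl(\frac{k\gamma}2-\mu\Bigr)-\eta^2\mu^2\ge c\eta-\eta^2\mu^2,
\]
which is false for small $\eta$. Thus $w\le(c+4\eta)X+\eta^2X^2$ on $E$. Let $\eta\to0$.
\end{proof}

Put
\[
\xi=R-\frac{n-k}{2}=u+\frac k2-w.
\]
For $k=1$, the next lemma is the differential inequality of \cite[Lemma 3.1]{OW}.

\begin{lemma}\label{lem:strong}
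On a connected, possibly incomplete, solution of \eqref{eq:soliton}, suppose that $\xi$ has a local minimum equal to zero at a point where $\nabla f\ne0$. Then $\xi\equiv0$.
\end{lemma}
\begin{proof}
Where $w>0$, put $q=\nabla^2f(\nabla f,\nabla f)/w$. Then $2q=1-\langle\nabla f,\nabla\xi\rangle/w$, and $|\nabla^2f|^2\ge kq^2\ge k(q-\frac14)$. Hence
\[
\Delta_f\xi=\frac k2-\xi-2|\nabla^2f|^2\le-\xi+\frac kw\langle\nabla f,\nabla\xi\rangle.
\]
By the strong minimum principle, $\xi$ vanishes near the given point. By analyticity it vanishes identically.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
The set $\partial E$ is nonempty and lies in $\{f=t\}$. Since $f\ge R$, we have $t\ge(n-k)/2$, and so $u>-k/2$ on $E$. Lemma~\ref{lem:comparison} with $c=1$ gives $\xi\ge0$ on $E$. If $\xi$ vanishes at a point of $E$, then $w=u+k/2>0$ there. Lemma~\ref{lem:strong} then gives $\xi\equiv0$, and Theorem~\ref{thm:constant} applies.

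It remains to exclude the case $\xi>0$ on $E$. Choose $t'>t$ and an unbounded component $E'$ of $\{f>t'\}$ with $\overline{E'}\subset E$. On the compact set $\partial E'$ we have $w<u+k/2$, and on $E'$ we have $u>t'-n/2>-k/2$. So the hypotheses of Lemma~\ref{lem:comparison} hold on $E'$ for some $c<1$, which we may choose with $t'-n/2>-kc/2$. It follows that
\[
\bigl|\nabla\sqrt{u+kc/2}\bigr|\le\frac{\sqrt c}{2}\qquad\text{on }E'.
\]
Given $x\in E'$, integrate this along a minimizing geodesic from $p$ to $x$, starting at its last point on $\partial E'$. We obtain $2\sqrt{f(x)}\le\sqrt c\,d(x)+C$. Since $E'$ is unbounded and $c<1$, this contradicts \eqref{eq:potential}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:local}]
In case (2), apply Theorem~\ref{thm:local} to any unbounded component of the corresponding superlevel set. Case (1) reduces to case (2), because $R=\min f$ at every minimum point. In case (3), the given set contains the closure of an unbounded component of some $\{f>t\}$. Finally, if $M$ is noncompact and $R(p)\ge(n-1)/2$, then $R(p)=(n-1)/2$ by case (1). This proves the last assertion.
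\end{proof}

\begin{corollary}\label{cor:factor}
If $M=N\times\mathbb R$ splits and $R(p)>(n-2)/2$, then $N$ is compact.
\end{corollary}
\begin{proof}
Since $R(p)>0$, the factor $N$ has dimension at least two. Also $\min f_N=R(p)$. Apply Corollary~\ref{cor:local} to $N$.
\end{proof}

\section{A weighted entropy inequality}\label{sec:inequality}
In this section $M$ may be compact. Fix a number $m$ such that
\[
F:=u+m\ge0\qquad\text{on }M.
\]

\subsection{The inequality}
We repeat the Bakry--\'Emery proof of the logarithmic Sobolev inequality with the weight $F$. On a cylinder, $u$ is a multiple of the radial function that Fang and Li \cite{FL} use to test their second-order obstruction. The following inequality may be viewed as a nonperturbative relative of that test.

\begin{proposition}\label{prop:entropy}
Suppose that $M$ does not split. Then every smooth density $K$ with Lipschitz logarithm satisfies
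\begin{equation}\label{eq:entropy}
\int u\,(K\log K-K+1)\dn\le\int F\,\frac{|\nabla K|^2}{K}\dn.
\end{equation}
\end{proposition}
\begin{proof}
Put $K_t=P_tK$, $A=K_t\log K_t-K_t+1$ and $I=|\nabla K_t|^2/K_t$. The Bochner formula gives
\[
(\partial_t-\Delta_f)A=-I,\qquad(\partial_t-\Delta_f)I=-2K_t|\nabla^2\log K_t|^2-I\le-I.
\]
Since $\zeta_rF\ge0$, we obtain
\[
\frac d{dt}\int\zeta_r(FI-uA)\dn\le\int\Bigl[I\,\Delta_f(\zeta_rF)-\zeta_rFI-A\,\Delta_f(\zeta_ru)+\zeta_ruI\Bigr]\dn.
\]
By \eqref{eq:loglip}, $A$ and $I$ are bounded by $Ce^{Cd}$, uniformly in $t$. We may therefore integrate in $t$ and let $r\to\infty$. Since $\Delta_fF=\Delta_fu=-u$, the two terms containing $uI$ cancel. Thus $\Phi(t)=\int(FI-uA)\dn$ satisfies $\Phi'\le-\Phi$ in the sense of distributions.

Using $FI\ge0$ and $0\le A\le(K_t-1)^2$, we conclude that
\[
\Phi(0)\ge e^t\Phi(t)\ge-\,e^{t/2}\|K_t-1\|_{L^2(\nu)}\cdot e^{t/2}\|u(K_t-1)\|_{L^2(\nu)}.
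\]
The first factor tends to zero by Lemma~\ref{lem:semigroup}. The second is bounded, because \eqref{eq:loglip} gives $|K_t-1|\le Ce^{-t/2}e^{Cd}$. Hence $\Phi(0)\ge0$.
\end{proof}

\subsection{Two splitting criteria}
Define
\[
Q(\chi)=\int\bigl(2F|\nabla\chi|^2-u\chi^2\bigr)\dn.
\]

\begin{lemma}\label{lem:index}
Suppose that $\chi_+$ and $\chi_-$ are Lipschitz functions with compactly supported gradients, that $\chi_+\chi_-\equiv0$, and that $Q(\chi_\pm)<0$. Then $M$ splits.
\end{lemma}
\begin{proof}
Some nontrivial linear combination $\chi$ of $\chi_\pm$ has mean zero, and $Q(\chi)<0$. After smoothing on a compact set and subtracting a small constant, we may assume that $\chi$ is smooth. For $K=1+\delta\chi$, the right side of \eqref{eq:entropy} minus the left side equals $\frac12\delta^2Q(\chi)+O(\delta^3)$. This is negative for small $\delta$.
\end{proof}

The first criterion says that a superlevel set of $f$ cannot be disconnected at a low level unless $M$ splits.

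\begin{proposition}\label{prop:level}
Let $m=n/2-f(p)$. If $\{f>f(p)+\eta\}$ is disconnected for some $0<\eta\le e^{-2}m$, then $M$ splits.
\end{proposition}
\begin{proof}
Here $F=f-f(p)$. Write $\{F>\eta\}$ as a disjoint union of nonempty open sets $U_\pm$. For $s\ge\eta$ put
\[
\Psi(s)=\min\{\log(s/\eta),2\},\qquad\Theta=\Psi-\tfrac12\Psi^2.
\]
Then $s(\Psi')^2-\Psi\Psi'=\Theta'$. The function $\Theta$ is positive on $(\eta,e^2\eta)$ and zero elsewhere. Let $\chi_\pm=\Psi(F)$ on $U_\pm$, extended by zero. Since $\int u\chi^2\dn=\int\langle\nabla u,\nabla\chi^2\rangle\dn$, we get
\[
Q(\chi_\pm)=2\int_{U_\pm}\Theta'(F)\,w\dn=2\int_{U_\pm}\Theta(F)\,u\dn.
\]
On $\{F<e^2\eta\}$ we have $u=F-m<0$. This set meets both $U_+$ and $U_-$, because $M$ is connected. Hence $Q(\chi_\pm)<0$, and Lemma~\ref{lem:index} applies.
\end{proof}

The second criterion shows that splitting is stable exactly in the range suggested by the optimal statement.

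\begin{corollary}\label{cor:stable}
Let $N^{n-1}$ be a compact shrinker with $\min f_N>(n-2)/2$. Suppose that shrinkers $M_i$, based at minimum points of their potentials, converge together with their potentials to $N\times\mathbb R$ in the pointed smooth sense. Then $M_i$ splits for all large $i$.
\end{corollary}
\begin{proof}
On $N\times\mathbb R$ take $m=n/2-\min f_N<1$. Here $u=(f_N-\frac{n-1}{2})+\frac14(s^2-2)$, and the first summand has weighted mean zero on $N$. The coordinate $s$ is Gaussian with variance $2$, so $Q(\max\{\pm s,0\})=m-1<0$. Cut these two functions off at large $|s|$, keeping $Q$ negative, and transplant them to $M_i$. Since $n/2-\min f_i\to m$, Lemma~\ref{lem:index} applies for large $i$.
\end{proof}

\section{Ancient solutions attached to an end}\label{sec:ancient}
We now construct test functions for \eqref{eq:entropy} that come from infinity along a given end. They play the role of conjugate heat kernels based at the singular time of the associated Ricci flow; compare \cite{LZ}. Property (4) below is the analogue of the Poincar\'e inequality of Hein and Naber \cite{HN}. The model is $K_y=e^{\sqrt y\,s-y}$ on $N\times\mathbb R$.

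\subsection{Construction}

\begin{proposition}\label{prop:ancient}
Let $M$ be a noncompact shrinker, and let $E$ be an unbounded component of the complement of a compact set. There are densities $K_y$, $y>0$, smooth on $M\times(0,\infty)$, such that the measures $\nu_y=K_y\nu$ satisfy:
\begin{enumerate}
\item $P_tK_y=K_{e^{-t}y}$, so that $y\,\partial_yK_y=-\Delta_fK_y$;
\item $|\nabla\log K_y|^2\le y$;
\item $\int u\dn_y=y$;
\item $\Var_{\nu_y}(\phi)\le2\int|\nabla\phi|^2\dn_y$ whenever $\phi$ is locally Lipschitz and $|\nabla\phi|$ has polynomial growth;
\item $\nu_y(E)\to1$ as $y\to\infty$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose $x_i\in E$ with $y_i=f(x_i)\to\infty$, and put $d_i=d(x_i,\cdot)$. Let $\kappa_i$ be the density proportional to $e^{-\sqrt{y_i}\,d_i}$. We first show that
\begin{equation}\label{eq:concentration}
\int d_i^2\,\kappa_i\dn=o(y_i).
\end{equation}
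The measure $\kappa_i\nu$ is proportional to $e^{-\theta_i}dv_g$, where $\theta_i=\sqrt{y_i}\,d_i+f-y_i$. Since $|\sqrt f-\sqrt{y_i}|\le d_i/2$, we have
\[
\theta_i\le2\sqrt{y_i}+1\quad\text{on }B(x_i,1),\qquad
\theta_i\ge\min\Bigl\{\frac{d_i^2}4,\frac{\sqrt{y_i}\,d_i}2\Bigr\}\quad\text{on }M.
\]
By Lemma~\ref{lem:growth}, $\int e^{-\theta_i}dv_g\ge C^{-1}y_i^{-n/2}e^{-2\sqrt{y_i}}$. Fix $\eta\in(0,1)$. On $\{d_i\ge\eta\sqrt{y_i}\}$ we have $\theta_i\ge\eta\sqrt{y_i}\,d_i/4$. By polynomial volume growth, the integral of $d_i^2e^{-\theta_i}$ over this set is at most $C_\eta e^{-\eta^2y_i/8}$. So the left side of \eqref{eq:concentration} is at most $\eta^2y_i+o(1)$, which proves the claim. Since $|f-y_i|\le\sqrt{y_i}\,d_i+d_i^2/4$, it also follows that $\int u\kappa_i\dn=(1+o(1))y_i$.

For $0<y<y_i$ put $K^i_y=P_t\kappa_i$, where $t=\log(y_i/y)$. By \eqref{eq:loglip}, $\log K^i_y$ is $\sqrt y$-Lipschitz, and $|\log K_y^i|\le C(1+d)$ uniformly in $i$ for bounded $y$. By parabolic regularity, a subsequence converges locally smoothly to a family $K_y$. Dominated convergence shows that each $K_y$ is a density and that (1) and (2) hold. Property (3) follows from $\int uK^i_y\dn=(y/y_i)\int u\kappa_i\dn$.

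For $\phi$ with Lipschitz constant $L$, the inequalities \eqref{eq:BE} give
\[
\begin{aligned}
\Var_{K^i_y\nu}(\phi)&=\int\bigl[P_t(\phi^2)-(P_t\phi)^2\bigr]\kappa_i\dn+\Var_{\kappa_i\nu}(P_t\phi)\\
&\le2\int|\nabla\phi|^2K^i_y\dn+\frac{y}{y_i}L^2\int d_i^2\kappa_i\dn.
\end{aligned}
\]
By \eqref{eq:concentration}, this proves (4) for Lipschitz functions. The general case follows by cutting off.

For (5), choose a smooth function $0\le\omega\le1$ that equals $1$ on $M\setminus E$ and vanishes on $E$ outside a compact set. Then $\phi=\omega f$ satisfies $\Delta_f\phi+\phi\le C$. Hence
\[
\int\phi K^i_y\dn\le\frac y{y_i}\int\phi\kappa_i\dn+C.
\]
For large $i$, $\phi$ vanishes on $B(x_i,\sqrt{y_i})$, and $\phi\le f\le3d_i^2$ outside this ball. So \eqref{eq:concentration} gives $\int_{M\setminus E}f\dn_y\le C$, with $C$ independent of $y$. By (3) and (4), the function $f$ has $\nu_y$-mean $y+n/2$ and variance at most $2y+n$. Therefore
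\[
\nu_y(M\setminus E)\le\frac{2C}{y}+\nu_y\{f\le y/2\}\longrightarrow0.\qedhere
\]
\end{proof}

\subsection{Estimates under a scalar lower bound}
For the rest of this section, assume that
\begin{equation}\label{eq:lower}
R\ge\frac n2-m,\qquad m=\frac12+\epsilon,\qquad\epsilon\ge0.
\end{equation}
Equivalently, $w\le F$, where $F=u+m$. Let $K_y$ be as in Proposition~\ref{prop:ancient}, and put $\ell=\log K_y$. For a density $K$, write $\Ent(K)=\int K\log K\dn$.

The function $\sqrt F$ is $\frac12$-Lipschitz, so its $\nu_y$-variance is at most $\frac12$. Since $\int F\dn_y=y+m$, we obtain
\begin{equation}\label{eq:mean}
\int\sqrt F\dn_y\ge\sqrt y.
\end{equation}

On $N\times\mathbb R$ one has $\Ent(K_y)=y$. The next lemma shows that, when $m<1$, a shrinker that does not split loses a definite amount of entropy.

\begin{lemma}\label{lem:upper}
If $M$ does not split, then for $y\ge m$,
\[
\Ent(K_y)\le y+m-1+2\sqrt{m/y}.
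\]
\end{lemma}
\begin{proof}
Variances and covariances are taken with respect to $\nu_y$. Put $V(y)=\Var(u)$ and $W(y)=\int w\dn_y$, so that $W\le y+m$. Integration by parts gives
\begin{equation}\label{eq:pairing}
\int\langle\nabla u,\nabla\ell\rangle\dn_y=\int u\dn_y=y.
\end{equation}
Since $|\nabla\ell|^2\le y$, the Cauchy--Schwarz inequality yields $W\ge y$. From $\Delta_f(u^2)=2w-2u^2$ and property (1) we get $yV'=2V-2W$. Hence $(V/y^2)'\le-2/y^2$. Integrating from $y$ to infinity and using $V\ge0$ gives $V\ge2y$.

By \eqref{eq:pairing}, $\int|\nabla(u-\ell)|^2\dn_y\le(y+m)-2y+y=m$. So $\Var(u-\ell)\le2m$, and
\[
\Cov(u,\ell)=V-\Cov(u,u-\ell)\ge V-\sqrt{2mV}\ge2y-2\sqrt{my}.
\]
The last step uses that $V-\sqrt{2mV}$ is increasing for $V\ge m/2$.

Now apply Proposition~\ref{prop:entropy} to $K_y$. The left side of \eqref{eq:entropy} equals $y\Ent(K_y)+\Cov(u,\ell)-y$, and the right side is at most $y(y+m)$. Dividing by $y$ proves the lemma.
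\end{proof}

Next, $\nabla\ell$ is close to a vector field that does not depend on the end.

\begin{lemma}\label{lem:radial}
Put $\beta=\sqrt{F+1/y}$ and $\psi=2\sqrt y\,\beta$. Then
\[
\int|\nabla\ell-\nabla\psi|^2\dn_y\le3\Bigl(\epsilon+\frac1y\Bigr).
\]
\end{lemma}
\begin{proof}
Since $\Delta_fF=m+1/y-\beta^2$, we have
\[
2\Delta_f\psi+|\nabla\psi|^2=\frac{2\sqrt y\,(m+1/y)}{\beta}-2\sqrt y\,\beta+\frac{w}{\beta^2}\Bigl(y-\frac{\sqrt y}{\beta}\Bigr).
\]
The last bracket is nonnegative because $\beta\ge y^{-1/2}$, and $w\le\beta^2$. Put $b=\int\beta\dn_y$. Then
\[
\begin{aligned}
\int|\nabla\ell-\nabla\psi|^2\dn_y&=\int\bigl(|\nabla\ell|^2+2\Delta_f\psi+|\nabla\psi|^2\bigr)\dn_y\\
&\le2y-2\sqrt y\,b+2\Bigl(\epsilon+\frac1y\Bigr)\sqrt y\int\frac1\beta\dn_y.
\end{aligned}
\]
By \eqref{eq:mean}, $b\ge\sqrt y$. Also $\Var(\beta)\le\frac12$, since $\beta$ is $\frac12$-Lipschitz. Integrating the identity
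\[
\frac1\beta=\frac1b-\frac{\beta-b}{b^2}+\frac{(\beta-b)^2}{b^2\beta}
\]
gives $\int\beta^{-1}\dn_y\le b^{-1}+\frac12\sqrt y\,b^{-2}\le\frac32y^{-1/2}$. The lemma follows.
\end{proof}

Finally, we record a lower bound for the entropy.

\begin{lemma}\label{lem:lowerent}
Let $y>0$, and let $K$ be a density with Lipschitz logarithm such that $\int\sqrt F\,K\dn\ge\sqrt y$. Then
\[
\Ent(K)\ge y-\log2-\epsilon\bigl(2+\log(2y+1)\bigr).
\]
\end{lemma}
\begin{proof}
For every integer $j\ge1$,
\[
\int F^j(F-m)\dn=j\int F^{j-1}w\dn\le j\int F^j\dn.
\]
Together with $\int F\dn=m$, this gives $\int F^j\dn\le(m)_j$, where $(a)_j=a(a+1)\cdots(a+j-1)$. Moreover, $(2j)!=4^jj!\,(\frac12)_j$ and
\[
\frac{(m)_j}{(\frac12)_j}\le\exp\Bigl(2\epsilon\sum_{i=0}^{j-1}\frac1{2i+1}\Bigr)\le e^{2\epsilon}(2j+1)^\epsilon.
\]
Assume that $\epsilon\le1$; for larger $\epsilon$ see the end of the proof. By concavity of $j\mapsto(2j+1)^\epsilon$ and Jensen's inequality for the Poisson distribution,
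\[
\int e^{2\sqrt{yF}}\dn\le2\int\cosh\bigl(2\sqrt{yF}\bigr)\dn\le2e^{2\epsilon}\sum_{j\ge0}\frac{y^j}{j!}(2j+1)^\epsilon\le2e^{2\epsilon}e^y(2y+1)^\epsilon.
\]
Now use the Gibbs inequality $\Ent(K)\ge\int\phi K\dn-\log\int e^\phi\dn$ with $\phi=2\sqrt{yF}$.

For $\epsilon>1$, use instead $(2j+1)^\epsilon\le(2y+1)^\epsilon\exp\bigl(2\epsilon(j-y)/(2y+1)\bigr)$ together with the trivial bound $\Ent(K)\ge0$. We do not need this case, and from here on the lemma is asserted and applied only for $\epsilon\le1$.
\end{proof}

\section{The gap for shrinkers with several ends}\label{sec:gap}
Lemma~\ref{lem:radial} will show that the solutions attached to two different ends remain almost mutually singular down to a fixed value of $y$. This recovers most of the term $\log2$ lost in Lemma~\ref{lem:lowerent}, and contradicts Lemma~\ref{lem:upper}.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Condition \eqref{eq:lower} holds with $\epsilon=0.02$ and $m=0.52$. By Corollary~\ref{cor:factor}, it suffices to show that $M$ splits. Suppose that it does not.

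Let $E_\pm$ be two distinct unbounded components of the complement of a compact set. Let $K^\pm_y$ be the corresponding densities from Proposition~\ref{prop:ancient}, and put $\ell^\pm=\log K_y^\pm$. Define
\[
\overline K=\frac{K_y^++K_y^-}{2},\qquad\sigma=\tanh\frac{\ell^+-\ell^-}{2},\qquad\alpha(y)=\int\sigma^2\,\overline K\dn.
\]
Then $K^\pm_y=(1\pm\sigma)\overline K$ and $\int\sigma K_y^\pm\dn=\pm\alpha$. The function $\alpha$ is continuous. By property (5),
\[
1\ge\sqrt{\alpha(y)}\ge\frac12\int|K^+_y-K^-_y|\dn\longrightarrow1\qquad\text{as }y\to\infty.
\]

The average of the variances of $\sigma$ with respect to $K_y^+\nu$ and $K_y^-\nu$ is $\alpha-\alpha^2$. So property (4) gives
\[
\alpha(1-\alpha)\le2\int|\nabla\sigma|^2\,\overline K\dn.
\]
For every vector $Z$,
\[
|\nabla\sigma|^2\le\frac{1-\sigma^2}{4}|\nabla\ell^+-\nabla\ell^-|^2\le\frac{1+\sigma}2|\nabla\ell^+-Z|^2+\frac{1-\sigma}2|\nabla\ell^--Z|^2.
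\]
Take $Z=\nabla\psi$ and apply Lemma~\ref{lem:radial} to both ends. For $y\ge1000$ we obtain
\[
\alpha(1-\alpha)\le6\Bigl(\epsilon+\frac1y\Bigr)\le0.126<0.85\cdot0.15.
\]
Thus $\alpha$ never takes the value $0.85$ on $[1000,\infty)$. Since it tends to $1$, we have $\alpha(1000)>0.85$.

Now fix $y=1000$. The expansion
\[
\frac12\sum_\pm(1\pm\sigma)\log(1\pm\sigma)=\sum_{j\ge1}\frac{\sigma^{2j}}{2j(2j-1)}
\]
and Jensen's inequality give
\[
\frac12\sum_\pm\Ent(K_y^\pm)\ge\Ent(\overline K)+\frac\alpha2+\frac{\alpha^2}{12}>\Ent(\overline K)+0.485.
\]
By \eqref{eq:mean}, Lemma~\ref{lem:lowerent} applies to $\overline K$. Since $\log2<0.694$ and $\epsilon(2+\log2001)<0.193$, it follows that
\[
\frac12\sum_\pm\Ent(K_y^\pm)>y-0.402.
\]
However, Lemma~\ref{lem:upper} gives
\[
\Ent(K_y^\pm)\le y-0.48+2\sqrt{0.00052}<y-0.434.
\]
This contradiction proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:homology}]
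By Theorem~\ref{thm:gap}, we may assume that $M$ has one end. Then the map $H^1_c(M;\mathbb Z_2)\to H^1(M;\mathbb Z_2)$ is injective. If $H_{n-1}(M;\mathbb Z_2)\cong H^1_c(M;\mathbb Z_2)$ is nonzero, there is a connected double cover that is trivial outside a compact set. This cover has two ends, and Theorem~\ref{thm:gap} applies to it.
\end{proof}

\section{The gap under a local curvature bound}\label{sec:bounded}

\subsection{Construction of a separating hypersurface}
We show that the set where $f$ is almost minimal contains a closed hypersurface, and then apply Proposition~\ref{prop:level}.

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
The hypotheses pass to the universal cover. By Corollary~\ref{cor:factor}, if the theorem fails, there are simply connected noncompact shrinkers $(M_i,g_i,f_i,p_i)$ that do not split, with $|\Rm|\le\Lambda$ on $B(p_i,7n)$ and $\liminf R(p_i)\ge(n-1)/2$. Put $m_i=n/2-R(p_i)$ and $F=f_i-f_i(p_i)$. Corollary~\ref{cor:local} gives $m_i\ge\frac12$, so $m_i\to\frac12$. Lemma~\ref{lem:comparison}, with $k=1$, $E=M_i$ and $c=2m_i$, gives $w\le2m_iF$. Hence
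\begin{equation}\label{eq:almost}
R-\frac{n-1}2\ge-\Bigl(m_i-\frac12\Bigr)(1+2F).
\end{equation}
By \eqref{eq:potential}, $F$ and $|\nabla f_i|$ are uniformly bounded on $B(p_i,7n)$. Moreover, $\{f_i\le n/2\}$ lies in $B_i:=\overline{B(p_i,6n)}$.

\emph{Step 1: local limits.} Shi's local estimates \cite{Shi}, applied to the self-similar Ricci flow, bound all derivatives of the curvature on $B(p_i,6n+1)$. Choose $r=r(n,\Lambda)\le\frac14$ so that the exponential map at each point of $B_i$ is nonsingular on the ball of radius $5r$. Given $x_i\in B_i$, pull back $g_i$ and $f_i$ by $\exp_{x_i}$ to the ball of radius $4r$. A subsequence converges smoothly to a solution of \eqref{eq:soliton}, which we call a \emph{local limit}. No injectivity radius bound is needed for this. By \eqref{eq:almost}, every local limit has $R\ge(n-1)/2$.

Call the sequence $x_i$ \emph{good} if all of its local limits have $R\equiv(n-1)/2$. By Corollary~\ref{cor:local}, there are points $q_i\in\{f_i=n/2\}$ with $R(q_i)\le(n-1)/2$, and hence $w(q_i)\ge\frac12$. Lemma~\ref{lem:strong} shows that $q_i$ is good.

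Suppose that $x_i$ is good and that $x_i'\in B_i$ satisfies $d(x_i,x_i')\le r$. Then $R\to(n-1)/2$ uniformly on $B(x_i',r)$, so $x_i'$ is good by analyticity. Every point of $B_i$ is reached from $q_i$ in a bounded number of such steps, along minimizing geodesics through $p_i$. Thus every sequence is good.

In each local limit we therefore have $w=u+\frac12$. By \eqref{eq:identities},
\[
\nabla^2f(\nabla f)=\frac12\nabla f,\qquad|\nabla^2f|^2=\frac14.
\]
Since $\Delta f=\frac12$, the set $\{\nabla f\ne0\}$ is dense. So $\nabla^2f$ has eigenvalues $\frac12,0,\dots,0$ everywhere, and $\nabla f$ lies in its top eigenline.

\emph{Step 2: the hypersurface.} For large $i$, the top eigenline of $\nabla^2f_i$ is a smooth line field on $U=\{F<\frac14\}\subset B_i$. Let $Y$ be a local unit section, and put $h=\langle\nabla f_i,Y\rangle$. Then $|\nabla Y|$ is uniformly bounded. By Step 1, uniformly on $U$,
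\[
\nabla^2f_i(Y,Y)\to\frac12,\qquad|\nabla f_i-hY|\to0,\qquad h^2-F\to0.
\]
Since $\nabla_YY\perp Y$, it follows that $Y(h)\to\frac12$. For large $i$, the set $\{h=0\}\subset U$, which does not depend on the sign of $Y$, is thus a closed embedded hypersurface contained in $\{F\le\frac1{100}\}$. Let $\Sigma$ be its component through $p_i$. As $M_i$ is simply connected, $\Sigma$ separates $M_i$ into two components.

Let $\gamma$ be the unit speed integral curve of the line field with $\gamma(0)=p_i$, and take $Y=\gamma'$ along it. While $\gamma$ stays in $U$, we have $(h\circ\gamma)'\ge\frac14$ and $(F\circ\gamma)'=h$. Hence $F(\gamma(s))\ge s^2/8$. The two halves of $\gamma$ leave $\Sigma$ on opposite sides, and each reaches $\{F=\frac15\}$ without meeting $\Sigma$ again. Since $\frac1{100}<e^{-2}m_i<\frac15$, the set $\{F>e^{-2}m_i\}$ is disconnected. Proposition~\ref{prop:level} shows that $M_i$ splits, a contradiction.
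\end{proof}

\subsection{Sharpness and the remaining cases}\label{subsec:sharp}
In Corollary~\ref{cor:local}, a minimum point cannot be replaced by an arbitrary critical point. Indeed, let $N^{n-1}$ be a compact shrinker that is not Einstein. Its potential has weighted mean $(n-1)/2$, so $N\times\mathbb R$ has a critical point at which $R=\max f_N>(n-1)/2$.

The products $N^{n-2}\times\mathbb R^2$ with $N$ compact and Einstein have $R\equiv(n-2)/2$. They show that the K\"ahler threshold in Theorem~\ref{thm:local} is attained, and that the gap in Theorem~\ref{thm:bounded} must be smaller than $\frac12$. Spectral gap and splitting theorems specific to K\"ahler shrinkers were obtained by Xu and Zhang \cite{XZ}.

Two things separate our results from the optimal statement in the introduction. First, the constant $\frac1{50}$ is not optimal for the method, and we do not know whether it can be replaced by every number below $\frac12$. Second, for simply connected shrinkers with one end, our gap depends on a local curvature bound. That bound is used only to construct $\Sigma$. Without it, we cannot exclude degeneration to a quotient of a cylinder by a reflection with fixed points.

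\begin{thebibliography}{99}
\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.
\bibitem{BQ} D. Bakry and Z. Qian, \emph{Some new results on eigenvectors via dimension, diameter, and Ricci curvature}, Adv. Math. 155 (2000), 98--153.
\bibitem{CZ} H.-D. Cao and D. Zhou, \emph{On complete gradient shrinking Ricci solitons}, J. Differential Geom. 85 (2010), 175--185.
\bibitem{Chen} B.-L. Chen, \emph{Strong uniqueness of the Ricci flow}, J. Differential Geom. 82 (2009), 363--382.
\bibitem{ChZ} X. Cheng and D. Zhou, \emph{Eigenvalues of the drifted Laplacian on complete metric measure spaces}, Commun. Contemp. Math. 19 (2017), 1650001.
\bibitem{CM} T. H. Colding and W. P. Minicozzi II, \emph{Singularities of Ricci flow and diffeomorphisms}, arXiv:2109.06240.
\bibitem{FL} H. Fang and Y. Li, \emph{On the rigidity of generalized cylinders}, arXiv:2611.33641.
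\bibitem{FLGR} M. Fern\'andez-L\'opez and E. Garc\'ia-R\'io, \emph{On gradient Ricci solitons with constant scalar curvature}, Proc. Amer. Math. Soc. 144 (2016), 369--378.
\bibitem{HM} R. Haslhofer and R. M\"uller, \emph{A compactness theorem for complete Ricci shrinkers}, Geom. Funct. Anal. 21 (2011), 1091--1116.
\bibitem{He} F. He, \emph{Topology of gradient Ricci shrinkers via weighted $L^2$ cohomology}, arXiv:2605.04476.
\bibitem{HN} H.-J. Hein and A. Naber, \emph{New logarithmic Sobolev inequalities and an $\varepsilon$-regularity theorem for the Ricci flow}, Comm. Pure Appl. Math. 67 (2014), 1543--1561.
\bibitem{Horacio} M. A. R. M. Hor\'acio, \emph{Rigidity of nonsteady gradient K\"ahler--Ricci solitons with constant scalar curvature}, arXiv:2609.29359.
\bibitem{Kotschwar} B. Kotschwar, \emph{A local version of Bando's theorem on the real-analyticity of solutions to the Ricci flow}, Bull. Lond. Math. Soc. 45 (2013), 153--158.
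\bibitem{Kroger} P. Kr\"oger, \emph{On the spectral gap for compact manifolds}, J. Differential Geom. 36 (1992), 315--330.
\bibitem{LOWZ} W. Li, J. Ou, G. Wu and D. Zhou, \emph{K\"ahler--Ricci shrinkers with constant scalar curvature are rigid}, arXiv:2609.36418.
\bibitem{LW} Y. Li and B. Wang, \emph{Heat kernel on Ricci shrinkers}, Calc. Var. Partial Differential Equations 59 (2020), Paper No. 194.
\bibitem{LWcyl} Y. Li and B. Wang, \emph{Rigidity of the round cylinders in Ricci shrinkers}, J. Differential Geom. 127 (2024), 817--897.
\bibitem{LZ} Y. Li and J. Zhang, \emph{Gromov--Hausdorff limits of noncollapsed K\"ahler--Ricci flows and the geometry of Ricci shrinkers}, arXiv:2607.25644.
\bibitem{MWends} O. Munteanu and J. Wang, \emph{Ends of gradient Ricci solitons}, J. Geom. Anal. 32 (2022).
\bibitem{OW} J. Ou and G. Wu, \emph{Scalar curvature bounds and rigidity of Ricci shrinkers}, arXiv:2611.07381.
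\bibitem{Shi} W.-X. Shi, \emph{Deforming the metric on complete Riemannian manifolds}, J. Differential Geom. 30 (1989), 223--301.
\bibitem{Wylie} W. Wylie, \emph{Complete shrinking Ricci solitons have finite fundamental group}, Proc. Amer. Math. Soc. 136 (2008), 1803--1806.
\bibitem{XZ} T. Xu and Z. Zhang, \emph{Compactness and rigidity of complete K\"ahler Ricci shrinkers}, arXiv:2608.10953.
\end{thebibliography}

\end{document}
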